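# Anomalous scaling in the Burgers equation with non-Gaussian forcing: The exact exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all structure function exponents of the stationary inviscid Burgers equation whose Fourier modes are driven by independent Lévy processes. For forces with a $1/k$ spectrum the anomalous law $\zeta_p=1$, $p\ge3$, is universal, while Kolmogorov scaling at lower orders is not. The exponent functions that occur are exactly the concave functions that are proportional to $p$ on $(0,1]$ and equal to one on $[3,\infty)$.

## 1. Introduction

Kolmogorov's 1941 theory of Navier–Stokes turbulence predicts that velocity differences $\Delta_ru=u(x+r)-u(x)$ obey

$$S_p(r)=\big\langle\,\overline{|\Delta_ru|^p}\,\big\rangle\propto r^{\zeta_p},\qquad \zeta_p=p/3. \tag{1}$$

The bar is a spatial average and the brackets are an ensemble average. Measured exponents lie instead on a concave curve, which is usually described by the multifractal model [1]. Can such a curve be derived from a nonlinear equation of motion, and which parts of it are independent of the forcing?

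We study these questions for the Burgers equation

$$\partial_tu+u\,\partial_xu-\nu\,\partial_x^2u=f \tag{2}$$

in the limit $\nu\to0^+$. The standard force is white in time, with

$$\langle f(k,t)f(k',t')\rangle\propto|k|^\beta\,\delta_{k+k',0}\,\delta(t-t'). \tag{3}$$

For a Gaussian force with $\beta=-1$, the work of Chekhlov and Yakhot [2] led to the bifractal prediction

$$\zeta_p=\min(p/3,1). \tag{4}$$

Hayot and Jayaprakash [3] argued for multiscaling when $-1<\beta<0$. Mitra et al. [4] observed apparent multiscaling at $\beta=-1$ and attributed it to logarithmic and subleading corrections. Mesterházy and Jansen [5] found agreement with (4) by Monte Carlo sampling of the functional integral; see [6,7] for later simulations.

The sharp rigorous results in the literature concern spatially regular forces, Gaussian [8] or Lévy [9], and give $\zeta_p=\min(p,1)$. More recently, Armstrong and Zahedi [10] obtained anomalous exponents to leading order for a linear passive scalar problem. Hamzehloo [11] classified the exponents of one-scale distributions compatible with the four-fifths law, without requiring them to come from an equation of motion.

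Here we compute $\zeta_p$ for every $p>0$ and every homogeneous white-in-time force with independent Fourier modes, subject to a decay and a moment condition. The result is formula (24), of which (4) is a special case without jumps. It yields all exponent functions compatible with (3) in this class, for $-1\le\beta<0$. The main step is a coarse-graining estimate that holds however strong the small-scale jumps are.

## 2. Action Functional

We work on the circle of length $2\pi$ with zero mean velocity. Write $u=\partial_x\psi$ and $f=\partial_t\partial_xF$, where

$$F(x,t)=\sum_{k=1}^{K}k^{-1}\,\mathrm{Im}\big(L_k(t)e^{ikx}\big). \tag{5}$$

Here $K$ is a UV cutoff, and $L_1,L_2,\dots$ are independent rotation-invariant complex Lévy processes, not all zero. Each consists of a Brownian motion $W_k$ and of jumps with uniform phase. A jump of modulus $z$ adds $g(x)=(z/k)\sin(kx+\varphi)$ to $\psi$.

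Shell $j\ge0$ contains the modes $2^j\le k<2^{j+1}$ and has scale $\ell_j=2^{-j}$. Let $\sigma_j^2$ be the sum of $\langle|W_k(1)|^2\rangle$ over the shell, and let $\Pi_j(dz)$ be its total rate of jumps of modulus $z$. Following Pruitt [12], we measure the rate at which the shell produces an amplitude $v$ by a nonincreasing function $H_j$. The amplitude $b_j$ balances this rate against the turnover rate:

$$H_j(v)=\frac{\sigma_j^2}{v^2}+\int\min\Big(1,\frac{z^2}{v^2}\Big)\Pi_j(dz),\qquad H_j(b_j)=\frac{b_j}{\ell_j}. \tag{6}$$

For an unforced shell $b_j=0$. A jump $z>b_j$ should survive for a time $\ell_j/z$, which motivates the definitions

$$M_p(j)=b_j^p+\ell_j\int_{z>b_j}z^{p-1}\,\Pi_j(dz), \tag{7}$$

$$h=\liminf_{j\to\infty}\frac{\log b_j}{\log\ell_j},\qquad \xi_p=\liminf_{j\to\infty}\frac{\log M_p(j)}{\log\ell_j}. \tag{8}$$

The value $+\infty$ is allowed. Our only assumptions are

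$$h>0,\qquad \sup_jM_p(j)<\infty\quad\text{for all }p>0. \tag{9}$$

The second follows from the first if the jumps are bounded. Since $\ell_j\Pi_j(b_j,\infty)\le b_j$, we have

$$\xi_p\le hp,\qquad\text{with equality for }p\le1. \tag{10}$$

By Hölder's inequality $\xi_p$ is concave. Being nonnegative, it is also nondecreasing. Below, constants $c,C>0$ never depend on $K$.

In the inviscid limit the solution on a time window $[0,\tau]$ is given by the Lax–Oleinik formula (see [13,14] for its use with random and kicked forces):

$$\psi(x,\tau)=\min_{\gamma(\tau)=x}\big\{\psi_0(\gamma(0))+\mathcal A[\gamma]\big\},\qquad \mathcal A[\gamma]=\frac12\int_0^\tau\dot\gamma^2+\int_0^\tau dF(\gamma). \tag{11}$$

Paths are real-valued and of class $H^1$. We measure $F$ from the start of the window and define $\int_0^s dF(\gamma)=F(\gamma(s),s)-\int_0^sF'(\gamma,t)\dot\gamma\,dt$, where primes are spatial derivatives. For adapted paths this is the stochastic integral.

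The potential $\psi$ is semiconcave at positive times, and we take $u$ right-continuous. The evolution does not increase the oscillation $\mathrm{osc}=\max-\min$ of the difference of two solutions. It therefore defines a Feller process on continuous periodic potentials modulo constants. A stationary state is an invariant law of this process.

To remove sweeping we use moving frames. For any part $\tilde F$ of the force and any path $\gamma_0$, put $G(x,s)=\int_0^s d\tilde F(\gamma_0+x)$. Integration by parts, mode by mode, gives

$$\int_0^s d\tilde F(\gamma_0+\eta)=G(\eta(s),s)-\int_0^sG'(\eta,t)\,\dot\eta\,dt. \tag{12}$$

We call $\gamma_0$ a *characteristic* of $\tilde F$ if it solves the Euler–Lagrange equation $\dot\gamma_0(s)=\dot\gamma_0(0)+G'(0,s)$. This is an ordinary differential equation for $\gamma_0$ and $\dot\gamma_0-\tilde F'(\gamma_0,s)$, with a unique adapted solution for given initial position and velocity. Around a characteristic the action of $\tilde F$ satisfies

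$$\begin{aligned}\tilde{\mathcal A}[\gamma_0+\eta]-\tilde{\mathcal A}[\gamma_0]={}&\dot\gamma_0(0)\big(\eta(\tau)-\eta(0)\big)+G(\eta(\tau),\tau)-G(0,\tau)\\&+\int_0^\tau\Big\{\tfrac12\dot\eta^2-\big(G'(\eta,s)-G'(0,s)\big)\dot\eta\Big\}ds.\end{aligned} \tag{13}$$

Suppose that $|G''|\le\kappa/\tau$ with $\kappa\le1/8$, and that $\gamma_0+\eta$ is also a characteristic. Let $N=\sup|\dot\eta|+\sup|\eta|/\tau$. Applying (12) to $\tilde F'$ gives $|\dot\eta(s)-\dot\eta(t)|\le2\kappa N$. Hence $N\le|\eta(t)|/\tau+2|\dot\eta(t)|+4\kappa N$, and so

$$|\dot\eta(s)-\dot\eta(t)|\le4\kappa|\eta(t)|/\tau+8\kappa|\dot\eta(t)|\qquad(0\le s,t\le\tau). \tag{14}$$

## 3. Coarse-Grained Theory

Fix $0<\alpha<\min(h,1)$ and $0<\delta<\frac12\min(1,h-\alpha)$. Take a length $\rho\le1$, a velocity $v\ge\rho^\alpha$, and a window of length $\tau=\rho/v$. Throughout this section $\tau$ is below a small constant. Shells with $\ell_j>\rho$ are *low* and the others are *high*. Set

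$$\tau_j=\frac{\min(\ell_j,\rho)}{v},\qquad z_j=\ell_j\tau_j^{\delta-1},\qquad q_j=\tau_j\,\Pi_j(z_j,\infty). \tag{15}$$

A jump in shell $j$ is *large* if $z>z_j$. From $\tau_j\le\min(\ell_j,\rho)^{1-\alpha}$ we get $z_j\ge\tau^{-\delta}\ell_j^{\alpha+2\delta}\ge b_j$. Therefore

$$q_j\le\tau_jH_j(z_j)\le\tau_jz_j/\ell_j=\tau_j^\delta. \tag{16}$$

Let $F^<$ be the force of the low shells, and $F^>$ that of the high shells without their large jumps. A *frame* is either the constant path $0$ or a characteristic of $F^<$ with initial speed at most $\tau^{-2}$. A path is *aligned* if, at the time of each large high jump $g$, it sits at a minimum of $g$.

**Lemma 1.** *Let $\kappa=\tau^{\delta/4}$. There is an event $\mathcal G$, determined by the force in the window, such that for every $n$*

$$\mathbb P(\mathcal G^c)\le C\sum_jq_j+C_n\tau^n, \tag{17}$$

*and on which the following hold.*

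1. *In every frame the function $G$ of $F^<$ satisfies $|G''|\le\kappa/\tau$.*
2. *For every frame $\gamma_0$ and every path $\gamma$, $\ \big|\int_0^\tau dF^>(\gamma)\big|\le\rho v+v\int|\dot\gamma-\dot\gamma_0|$.*
3. *Every path can be aligned by adding a function $\theta$ with $\theta(0)=\theta(\tau)=0$ and $\int\dot\theta^2\le\rho v$.*

*Proof.* First consider the constant path and the frames with initial position and velocity in $(\rho\mathbb Z\cap[0,2\pi])\times v\mathbb Z$. For each shell divide the window into at most $2\tau/\tau_j$ blocks of length at most $\tau_j$, with a single block for low shells. On each block let $G_j$ be the function $G$ of shell $j$ without its large jumps, started from zero.

For fixed $x$, $G_j/\ell_j$ is a martingale with jumps at most $z_j$. By (16) its predictable variation is at most $\tau_jz_j^2H_j(z_j)\le z_j^2$. Freedman's inequality [15] then says that its supremum in modulus exceeds $\lambda z_j$ with probability at most $2e^{-\lambda/4}$, for $\lambda\ge1$. We take $\lambda=\tau_j^{-\delta/2}$.

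By Bernstein's inequality for trigonometric polynomials, $G_j$ and its derivatives are controlled by its values at $C/\ell_j$ points. The total number of points, blocks and frames is at most $\tau_j^{-C}$. Outside an event of probability $C_n\tau^n$ we thus have, for all of them,

$$|\partial_x^mG_j|\le C\,\ell_j^{\,2-m}\,\tau_j^{\delta/2-1},\qquad m=0,1,2. \tag{18}$$

We exclude large jumps in low shells, at a cost of at most $\sum q_j$. There are $O(\log(1/\tau))$ low shells, so $|G''|\le C\tau^{\delta/2-1}\log(1/\tau)$. For a high shell, (12) on each block and (18) bound the integral along $\gamma$ by $C\tau_j^{\delta/2}(\rho v+v\int|\dot\gamma-\dot\gamma_0|)$. Summing over $j$ proves 1 and 2 for the chosen frames, with an extra factor that tends to zero with $\tau$.

By (14), any other frame differs modulo $2\pi$ from a chosen one by a function $\eta$ with $\int|\dot\eta|\le3\rho$. This extends 2 to all frames. It also extends 1: differentiate (12) twice and use $\sup|G'''|\le(2/\rho)\sup|G''|$.

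For 3, order the large high jumps by nondecreasing wavenumber $k_i$, and let $s_i$ be their times. At step $i$ add a tent function with peak at $s_i$, supported between the nearest previously treated times or ends of the window. A height of modulus at most $\pi/k_i$ aligns the path at $s_i$ and leaves earlier alignments intact. Earlier tents are affine on the support of later ones, so their derivatives are orthogonal. Hence

$$\int\dot\theta^2\le\sum_i\frac{\pi^2}{k_i^2}\Big(\frac1{s_i}+\frac1{\tau-s_i}\Big)+\sum_{i'<i}\frac{\pi^2}{k_ik_{i'}|s_i-s_{i'}|}. \tag{19}$$

The right side does not depend on the path. The probability that it exceeds $\rho v$ is at most the expected sum of $\min(1,\text{term}/\rho v)$. The jumps form a Poisson process, and

$$\frac{\ell_j\ell_{j'}}{\rho v}=\frac{\tau_j\tau_{j'}}\tau,\qquad\int_0^\tau\min(1,A/s)\,ds\le A\big(1+\log_+(\tau/A)\big).$$

So the single terms of shell $j$ contribute at most $Cq_j$. The pairs from shells $j\le j'$ contribute at most $Cq_jq_{j'}\log(1/\tau_{j'})$, and by (16) their sum over $j'$ is at most $Cq_j$. ∎

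Let $\psi^<$ be the solution at time $\tau$ with the same initial potential $\psi_0$ but with force $F^<$. The starting point of one of its minimizers ending at $x$ is an *ancestor* of $x$. Write $D_R^2\psi(x)=\psi(x+R)+\psi(x-R)-2\psi(x)$.

**Lemma 2.** *On $\mathcal G$, for every continuous periodic $\psi_0$, the minimizers of $\psi^<$ are frames. For all $R>0$ and every ancestor $y$ of $x$,*

$$\mathrm{osc}(\psi-\psi^<)\le5\rho v,\qquad D_R^2\psi^<\le2R^2/\tau, \tag{20}$$

$$D_R^2\psi_0(y)\ge-2R^2/\tau,\qquad D_R^2\psi^<(x)\le D_R^2\psi_0(y)+D_R^2G(0,\tau), \tag{21}$$

*where $G$ is taken in the frame of the minimizer.*

*Proof.* Subtract from each large high jump its minimum value, which changes $\psi$ by a constant. These jumps now contribute a nonnegative amount to the action, and zero on aligned paths. Since $v,\rho v\le1/\tau$, Lemma 1 in the constant frame gives

$$\tfrac14\int\dot\gamma^2-C/\tau\le\mathcal A[\gamma]\le\int\dot\gamma^2+C/\tau, \tag{22}$$

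with the upper bound valid for aligned paths. The action $\mathcal A^<$ of $F^<$ obeys both bounds on all paths.

The starting point may be shifted by multiples of $2\pi$, so minimizers of both problems have endpoints within distance $C$. For such endpoints let $\gamma_0$ minimize $\mathcal A^<$. It is a characteristic with $\int|\dot\gamma_0|\le C$. Its equation and $|(F^<)''|\le\kappa/\tau$ give $|\dot\gamma_0|\le C/\tau$, so it is a frame.

If $\eta$ vanishes at both ends, (13) places $\mathcal A^<[\gamma_0+\eta]-\mathcal A^<[\gamma_0]$ between $\frac14\int\dot\eta^2$ and $\int\dot\eta^2$. Thus

$$\mathcal A[\gamma_0+\eta]-\mathcal A^<[\gamma_0]\ge\tfrac14\int\dot\eta^2-\rho v-v\int|\dot\eta|\ge-2\rho v.$$

For the aligning function $\eta=\theta$ the same difference is at most $3\rho v$. This proves the first bound in (20). The other three follow by comparing a minimizer with its perturbations $\pm\eta$ and adding the two instances of (13). Take $\eta=Rs/\tau$, $\eta=R(1-s/\tau)$ and $\eta=R$, respectively. ∎

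Regions without ancestors force shocks to appear.

**Lemma 3.** *On $\mathcal G$, suppose that $D_R^2\psi_0<-2R^2/\tau$ on $m$ disjoint arcs of length $R$. Then there are points $x_1,\dots,x_m$, possibly repeated, such that for $r\le R/16$*

$$\big(D_r^2\psi^<\big)_-(x)\ge\frac{Rr}{8\tau}\,\#\{i:|x-x_i|\le r/2\}. \tag{23}$$

*Proof.* Lift an arc to the line. By (21) it contains no ancestor. The points with an ancestor to its left, and those with an ancestor to its right, form two nonempty closed sets covering the line. They share a point $x_i$.

If $m'$ arcs give the same point modulo $2\pi$, that point has two ancestors at least $m'R$ apart. By (14) with $t=\tau$, the final velocities of the two minimizers differ by at least $m'R/2\tau$. By (13) both are supergradients of $\psi^<$. With (20) this yields

$$-(\psi^<)''\ge\frac R{2\tau}\sum_i\delta_{x_i}-\frac2\tau.$$

Now convolve with $(r-|x|)_+$ and use $2r^2/\tau\le Rr/8\tau$. ∎

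## 4. Results

**Theorem.** *Assume (9). Stationary states exist for every $K$. For each $r$ choose any cutoff $K\ge1/r$ and any stationary state. Then, for every $p>0$,*

$$\zeta_p:=\liminf_{r\to0}\frac{\log S_p(r)}{\log r}=\min(p,\,1,\,\xi_p). \tag{24}$$

*The lower limit is a limit if those in (8) are limits, and also whenever $p\ge1$ and $\xi_p\ge1$.*

We prove an upper bound on $S_p$ and then three lower bounds, due to shocks, strong jumps and the background.

**Upper bound.** As for smooth forces [8], we control $S_p$ through positive increments. Put

$$\omega(\rho)=\rho^{-1}\sup_{x,\,R\le\rho}D_R^2\psi(x),\qquad\Omega(\rho)=\sup_{x,\,0<R\le\rho}\Delta_Ru(x).$$

Consider any initial data and any time $t\ge1$. By (20), $\omega(\rho)\le12v$ on the event $\mathcal G$ of the window ending at $t$.

Let $p>1$ and define $p'$ by $p'-1=(p-1)/(1-\delta)$. The condition $z>z_j$ is equivalent to $v<\min(\ell_j,\rho)(z/\ell_j)^{1/(1-\delta)}$, and it implies $z>b_j$. Integrating (17) against $v^{p-1}dv$ over $v\ge\rho^\alpha$ gives

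$$\langle\omega(\rho)^p\rangle\le C\rho^{\alpha p}+C\sum_j\min(\ell_j,\rho)^p\,\ell_j^{-p'}M_{p'}(j). \tag{25}$$

Values of $v$ for which $\tau$ is not small are covered by enlarging $C_n$.

Let $0<m<\min(p,\xi_p)$. By (10) we may choose $\alpha>m/p$. Since $\xi_{p'}\ge\xi_p$, for small $\delta$ we have $\ell_j^{-p'}M_{p'}(j)\le C\ell_j^{m-p}$. Then (25) is at most $C\rho^m$.

The mean slope of $\psi$ on $[x,x+R]$ exceeds that on $[x,x+R/2]$ by $D^2_{R/2}\psi(x+R/2)/R$. Iterating towards each endpoint gives $\Omega(\rho)\le2\sum_{i\ge0}\omega(2^{-i}\rho)$. With $h_1=\min(h,1)$ we conclude that

$$\langle\Omega(\rho)^p\rangle\le C\rho^m,\qquad\langle\Omega(\rho)+\omega(\rho)\rangle\le C_\epsilon\,\rho^{h_1-\epsilon}. \tag{26}$$

The second bound follows from Jensen's inequality as $p\downarrow1$.

For $\ell\le1$, the periodic function $\tilde u(x)=\inf_{y\le x}[u(y)+(x-y)\Omega(\ell)/\ell]$ satisfies $u-\Omega(\ell)\le\tilde u\le u$ and $\tilde u'\le\Omega(\ell)/\ell$. Hence $\overline{|\Delta_r\tilde u|}\le2r\Omega(\ell)/\ell$, and $|\Delta_ru|>2\Omega(\ell)$ on at most a fraction $2r/\ell$ of the circle. Also $\mathrm{osc}\,u\le13\,\Omega(\ell)$ for $\ell>1/2$. Summing over $\ell=2^nr$ we obtain

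$$\overline{|\Delta_ru|^p}\le C\sum_{n\ge0,\ 2^nr\le1}2^{-n}\,\Omega(2^nr)^p. \tag{27}$$

By (26), $\zeta_p\ge\min(1,\xi_p)$ for $p>1$. Jensen's inequality then gives $\zeta_p\ge ph_1=\min(p,1,\xi_p)$ for $p\le1$. The bound on $\langle\Omega(1)\rangle$ also gives tightness, so stationary states exist by the Krylov–Bogolyubov argument.

**Setting for the lower bounds.** From now on the solution is stationary. Put $\mathcal W=r^{-1}\overline{|D_r^2\psi|}$. Since $D_r^2\psi(x)=\int_{x-r}^x\Delta_ru$ and $\overline{\Delta_ru}=0$,

$$\overline{|\Delta_ru|^p}\ge\mathcal W^p\quad(p\ge1),\qquad\overline{|\Delta_ru|^p}\ge\tfrac12\,\Omega(r)^{p-1}\mathcal W\quad(p<1). \tag{28}$$

Unless stated otherwise, a window of length $\tau$ is used with $\rho=\tau^{1/(1-\alpha)}$ and $v=\rho^\alpha$. Then $\mathbb P(\mathcal G^c)\le C\tau^{\delta/2}$ by (16) and (17). On $\mathcal G$, second differences of $\psi$ and $\psi^<$ differ by at most $10\tau^\vartheta$, where $\vartheta=(1+\alpha)/(1-\alpha)>1$.

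**Shocks.** Say that $\psi$ has a *front* $(R,U)$ if $D_R^2\psi\le-RU$ on an arc of length $R$. Apply Lemma 3 with $\tau=3R/U$. On $\mathcal G$, a front $(R,U)$ produces a front $(r,U/48)$ for every $r\le R/16$ with $10\tau^\vartheta\le rU/48$.

To create a first front, fix a forced mode $k_0$, with potential $F_{k_0}$. Apply Lemma 1 to the other modes, with $\rho=1$ and a fixed $\tau$ for which $\mathbb P(\mathcal G)\ge1/2$. For every $Z$, the independent event

$$\int_0^\tau|L_{k_0}|^2dt\le1,\qquad|L_{k_0}(\tau)|\ge Z$$

has positive probability. Indeed, a nonzero symmetric Lévy process can stay near zero and then make a bounded excursion beyond $Z$ in an arbitrarily short final interval.

On this event mode $k_0$ adds $F_{k_0}(x,\tau)$ to the action, up to an error $(\int\dot\gamma^2)^{1/2}$. So (22) gives $\mathrm{osc}(\psi-F_{k_0})\le C/\tau$, independently of $Z$. For $R_0=1/k_0$ and any $U_0$, a front $(R_0,U_0)$ therefore has probability at least $c(U_0)>0$.

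Now put $R_n=R_0B^{-n}$, $U_n=48^{-n}U_0$ and $t_n=3R_n/U_n$, with $B^{\vartheta-1}\ge48^{\vartheta+1}$. For large $U_0$ we have $10t_n^\vartheta\le R_{n+2}U_n/48$ for all $n$. The failure probabilities of consecutive windows of lengths $t_n$ then also sum to less than $1/2$.

Thus for $R_{n+2}\le r\le R_{n+1}$ a front $(r,U_{n+1})$ has probability at least $c(U_0)/2$. Taking $B$ large makes $U_{n+1}\ge cr^\epsilon$. By Jensen's inequality, for every $\epsilon>0$ and all small $r$,

$$S_p(r)\ge r^{-p}\big\langle\overline{|D_r^2\psi|^p}\big\rangle\ge cr^{1+p\epsilon}\quad(p\ge1),\qquad\mathbb P\big(\mathcal W\ge cr^{1+\epsilon}\big)\ge c. \tag{29}$$

**Strong jumps.** In this step and the next we assume $h<1$ and fix a small $\epsilon>0$. Let $R=16r$, and choose the shell with $1/4<2^jR\le1/2$. Its modes satisfy $1/4<kR<1$ and lie below the cutoff. Put

$$a=R^{h+\epsilon},\qquad w=R^{h-\epsilon},\qquad T=R/w.$$

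For small $r$ we have $b_j\le w$. Choose $\alpha$ so close to $h$ that $\vartheta(1-h+\epsilon)>1+h+\epsilon$. Then $T^\vartheta=o(ra)$, and shell $j$ is low in all windows of length at most $2T$.

We use the following consequence of Mecke's formula [16]. Let $N$ count the jumps in some class, and let $\mu=\langle N\rangle$. Suppose that an event $E$ has probability at least $c$ whenever one prescribed jump of the class is added to the force. Then $\langle N1_E\rangle\ge c\mu$, and the Cauchy–Schwarz inequality gives $\mathbb P(E)\ge\frac12c^2\min(\mu,1)$.

Let $V\ge w$. Add a jump $g$ of shell $j$ with $z>40V$, at a time $\tau\in[R/V,2R/V]$ before the observation. We have $D_R^2g=-2(1-\cos kR)g$, so $D_R^2g\le-Rz/10$ on $k$ disjoint arcs of length $R$. By (26), $\omega(R)\le w$ just before the jump with probability $1-o(1)$. In that case $D_R^2(\psi+g)<-3RV<-2R^2/\tau$ on these arcs.

Lemma 3 with $m=k>1/(4R)$ now gives $\mathcal W\ge cV-o(a)$ with probability $1-o(1)$, uniformly in $V$. The expected number of such jumps is at most one, so

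$$\mathbb P(\mathcal W\ge cV)\ge c\,\frac RV\,\Pi_j(40V,\infty),\qquad V\ge w. \tag{30}$$

For $p>1$, integration against $V^{p-1}dV$ bounds the part $z>80w$ of (7) by $CS_p(r)$. The rest of (7) is at most $Cw^p$, because $\ell_j\Pi_j(b_j,\infty)\le b_j\le w$. Hence

$$M_p(j)\le CS_p(r)+Cr^{p(h-\epsilon)}. \tag{31}$$

**Background.** We claim that, for small $r$,

$$b_j\ge R^{h+\epsilon/4}\quad\Longrightarrow\quad\mathbb P(\mathcal W\ge ca)\ge r^{2\epsilon}. \tag{32}$$

Let $c_0$ be a small absolute constant. We may assume $\mathbb P(\mathcal W\ge c_0a)<c_0$. Since $a\le b_j$,

$$b_j/\ell_j=H_j(b_j)\le(a/b_j)^2H_j(a)+\Pi_j(a,40w]+\Pi_j(40w,\infty).$$

One of the three terms is at least $b_j/3\ell_j$. If it is the third, (32) follows from (30) with $V=w$. Two cases remain.

- **(A)** $TH_j(a)\ge cR^{-\epsilon/4}$. Here we put $g=0$ and $\tau=c_0T$.
- **(B)** $T\Pi_j(a,40w]\ge cR^{5\epsilon/4}$. Here we add a jump $g$ of shell $j$ with $a<z\le40w$, at a time $\tau\in[c_0T/2,c_0T]$ before the observation.

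By the Mecke argument it suffices to show that, in both cases, $\mathcal W\ge ca$ then holds with probability at least $c$.

Apply Lemma 2 to the window of length $T$ that precedes the final window of length $\tau$. With probability $1-o(1)$, the potential before the addition of $g$ is within $o(ra)$, modulo constants, of a function $\phi$ with $\phi''\le2/T$. Otherwise put $\phi=0$. Let $\psi^<$ now be the low solution in the final window with data $\phi_0=\phi+g$, and note that $\phi_0''\le42/T$. By contraction and (20), $D_r^2\psi=D_r^2\psi^<+o(ra)$ with probability $1-o(1)$.

Where $\phi_0$ is differentiable, let $\gamma_y$ be the characteristic of $F^<$ with data $(y,\phi_0'(y))$. Let $\Sigma(y)=D_r^2G(0,\tau)$ in its frame. The path $\gamma_y$ is predictable and the $L_k$ are rotation invariant. Conditionally on $\phi_0$, the processes $\int e^{ik\gamma_y}dL_k$ therefore have the same deterministic Lévy triplet, and hence the same joint law, as the $L_k$ [17].

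So $\Sigma(y)$ is conditionally distributed as $D_r^2F^<(0,\tau)$, and in particular it is symmetric. In shell $j$ the factor $2(1-\cos kr)/k$ is comparable to $r$. The Lévy–Khintchine formula and the Bessel function bound $1-J_0(x)\ge c\min(1,x^2)$ give

$$\langle\cos(\Sigma(y)/ra)\rangle\le e^{-c\tau H_j(a)}.$$

In case (A) this tends to zero, whence $\mathbb P(\Sigma(y)\le-ra/2)\ge1/6$. In case (B), $D_r^2g\le-2c_1ra$ on a third of the circle, for an absolute constant $c_1\le1/4$, and $\mathbb P(\Sigma(y)\le0)\ge1/2$. In both cases the expected fraction of the circle on which $D_r^2g+\Sigma\le-2c_1ra$ is at least $1/6$.

By our assumption on $\mathcal W$ and stationarity, the expected fraction on which $D_r^2\phi>c_1ra$ is at most $c_0+2c_0/c_1+o(1)$. For small $c_0$ the set

$$Y=\{y:D_r^2\phi_0(y)+\Sigma(y)\le-c_1ra\}$$

thus occupies an expected fraction at least $1/7$. With probability at least $1/14$ it occupies a fraction at least $1/14$.

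It remains to show that $Y$ is not lost in shocks. At an ancestor $y$, (13) shows that the semiconcave function $\phi_0$ is touched from below by a parabola whose slope is the initial velocity. So $\phi_0$ is differentiable there, and the minimizer is $\gamma_y$. The map $y\mapsto\gamma_y(\tau)$ sends the ancestors onto the circle, and it is monotone because minimizers do not cross. By (14) with $t=0$ and $\phi_0''\le42/T$, its Lipschitz constant is at most $1+4\kappa+84c_0$.

On the event just found, intersected with $\mathcal G$, ancestors outside $Y$ therefore account for at most a fraction $19/20$ of the circle. On the remainder, (21) gives $D_r^2\psi^<\le-c_1ra$. This proves (32).

**End of the proof.** Let $p\ge1$. Then (29) gives $\zeta_p\le1$ along all $r\to0$, which settles the case $\xi_p\ge1$. If $\xi_p<1$, then $h=\xi_1<1$, and (28) and (32) give $\zeta_p\le hp$. If moreover $\xi_p<hp$, then $p>1$, and (31) gives $\zeta_p\le\xi_p$.

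Let $p<1$. By (29) if $h\ge1$, and by (32) if $h<1$, we have $\mathcal W\ge cr^{h_1+\epsilon}$ with probability at least $r^{2\epsilon}$. By (26), $\Omega(r)>r^{h_1-4\epsilon}$ has probability at most $Cr^{3\epsilon}$. So (28) gives $\zeta_p\le ph_1$.

Bounds (31) and (32) are used along shells that realize the lower limits in (8). If these are limits, all large $j$ qualify. ∎

We now impose the covariance (3), in the form $\langle|L_k(t)|^2\rangle=D_0k^\beta t$.

**Corollary.** *Fix $D_0>0$ and $-1\le\beta<0$. A function $\zeta$ on $(0,\infty)$ is the exponent function of a force (5) with this covariance, satisfying (9), if and only if*

- *$\zeta$ is concave, nondecreasing and at most $1$;*
- *$\zeta_p$ is proportional to $p$ on $(0,1]$;*
- *$\zeta_3=-\beta$.*

*Each such function is attained with bounded jumps and with a limit in (24). For $\beta=-1$ every force in the class has $S_p(r)=r^{1+o(1)}$ for all $p\ge3$, and (4) holds if and only if $h=1/3$.*

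*Proof.* The variance $\sigma_j^2+\int z^2\,\Pi_j(dz)$ of shell $j$ is comparable to $\ell_j^{-1-\beta}$. By (6) and (7), $M_3(j)/\ell_j$ lies between this variance and twice this variance. Hence $\xi_3=-\beta$ and $-\beta/3\le h\le1$. Necessity and the statements for $\beta=-1$ now follow from the theorem, (10) and concavity.

For sufficiency we use the supporting-line representation of the multifractal model [1,11]. Put $h=\zeta_1$. Take supporting lines $e_np+d_n$, $n\ge1$, of $\zeta$ at a dense set of points of $[1,\infty)$. Let the first be $hp$, and let the second touch at $p=3$. Give mode $k$ no Brownian part, and

$$\text{jumps of modulus }k^{-e_n}\le1\quad\text{at rate}\quad A_k2^{-n}k^{-e_n-d_n}.$$

Its variance is $A_k\sum_n2^{-n}k^{-3e_n-d_n}$, which equals $D_0k^\beta$ for some $A_k\in[D_0,4D_0]$.

Since $e_n+d_n\ge h$, the total rate of shell $j$ is at most $C\ell_j^{h-1}$. So $b_j=\ell_jH_j(b_j)\le C\ell_j^h$, and the term $n=1$ then gives $b_j\ge c\ell_j^h$. For $p\ge1$,

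$$\ell_j\int z^{p-1}\,\Pi_j(dz)=\ell_j\sum_{2^j\le k<2^{j+1}}A_k\sum_n2^{-n}k^{-e_np-d_n}=\ell_j^{\,\zeta_p+o(1)},$$

and the part $z\le b_j$ of the left side is at most $Cb_j^p$. Thus $M_p(j)=\ell_j^{\zeta_p+o(1)}$, and the theorem applies. ∎

For a Gaussian force with any $\beta<0$ we have $b_j^3=\ell_j\sigma_j^2$, and (24) reduces to $\min(p,1,|\beta|p/3)$. At $\beta=-1$ this is the spectrum measured in [5]. A force with exactly the same covariance can instead give the strictly concave law

$$\zeta_p=\frac p2-\frac{(p-1)^2}8,\qquad1\le p\le3,$$

with $\zeta_2=7/8$. In fact every value $\zeta_2\in[2/3,1]$ occurs.

The theorem also constrains the distribution of velocity differences at a uniformly chosen point. Let $p>1$. If $\xi_p>1$, then (26) and (27) give $S_p\le Cr$, so $\mathbb P(|\Delta_ru|>V)\le CrV^{-p}$. If $\xi_p<1$, no such bound holds uniformly in $r$ and $V$. It would imply $S_p\le r^p+Cr\log(1/r)+rS_{p+1}$, contradicting (24). For the Gaussian $1/k$ force the threshold is $p=3$, consistent with the $|\Delta u|^{-4}$ tail of the density discussed in [2,5].

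## 5. Summary

We have derived the full spectrum of structure function exponents for Burgers turbulence driven by independent Lévy modes. For a $1/k$ covariance, saturation at $\zeta_p=1$ for $p\ge3$ holds throughout the class. Below third order the exponents depend on the statistics of the force, and the only constraints are concavity and linearity on $(0,1]$. By (26) and (27), departures from $\min(h_1p,1)$ come from rare times and are a property of the ensemble average. The results concern the inviscid limit and determine exponents only. Logarithmic corrections, finite viscosity and forces with dependent modes are not treated.
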